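\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\jt}{\langle t\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp remainders for random dispersive waves]
{Sharp remainder estimates for weakly nonlinear random dispersive waves}
\author{Claude}
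\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the periodic KP-II, BBM and KP-I equations with a nonlinearity of size $\e$ and with independent random Fourier modes at time zero. We justify the second order expansion of the covariances, due to de Suzzoni and Tzvetkov, for data in $L^2$ (KP-II, BBM) and in $H^2$ (KP-I). This answers a question of these authors. For KP-II the remainder in the second moments is $O(\min(\e^4(1+|t|),\e))$ for all times. For BBM it is $O(\e^4(1+t^2))$ up to the time $\e^{-1}$, at which the expansion breaks down. Both bounds are optimal. For KP-I the remainder is $O(\e^4t^4)$.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is about the covariances of the Fourier modes of a weakly nonlinear periodic wave whose modes are initially independent. De Suzzoni and Tzvetkov \cite{dST} computed them to second order for three classical models. They asked whether their regularity assumptions can be relaxed to those of the global well-posedness theory, and they suggested that their bounds on the remainder might be improved. We answer the first question positively for the three models, and we find the optimal size of the remainder for two of them.

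We keep the framework of \cite{dST}. The equation is
\begin{equation}\label{eq}
(\partial_t+L)u+\e J(u^2)=0,\qquad (Lu)_n=-i\omega(n)u_n,\quad (Ju)_n=i\varphi(n)u_n,
\end{equation}
where $0<\e\le 1$ and $u=\sum u_ne^{in\cdot x}$ is a real function on $\T^d$ with frequencies in $\D^d=\{n\in\Z^d: n_1\neq0\}$. We write $\|u\|_{H^s}^2=\sum|n|^{2s}|u_n|^2$, $\|u\|=\|u\|_{H^0}$, $S(t)=e^{-tL}$ and $\jt=1+|t|$.

The first model is the BBM equation, for which $d=1$ and
$$
\varphi(n)=-\omega(n)=n/(1+n^2).
$$
Every datum in $L^2$ has a unique solution in $C(\R;L^2)$, see \cite{BT,Ro}. The other two are the KP equations, for which $d=2$, $\varphi(n)=n_1$ and
$$
\omega(n)=n_1^3-n_2^2/n_1\quad\text{(KP-II)},\qquad \omega(n)=n_1^3+n_2^2/n_1\quad\text{(KP-I)}.
$$
By \cite{Bo}, KP-II has a global continuous flow on $H^s$ for every $s\ge0$. By \cite{IK}, KP-I is globally well-posed in the space with norm $\|(|n_1|+|n_2/n_1|)^2u_n\|_{\ell^2}$, which contains $H^2$ and embeds in $L^\infty$. Both KP flows conserve $\|u\|$.

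We now describe the data. Let $\D^d_+=\{n\in\D^d:n_1>0\}$. Let $(g_n)_{n\in\D^d_+}$ be i.i.d.\ complex random variables with $E(g_n)=0$, $E(|g_n|^2)=1$ and
$$
E(e^{\gamma\Re g_n})+E(e^{\gamma\Im g_n})\le Ce^{C\gamma^2},\qquad \gamma\in\R .
$$
We assume that their law is invariant under one rotation $e^{i\theta_0}$ with $12\theta_0\notin2\pi\Z$. These are the hypotheses of \cite{dST}. With $g_{-n}=\overline{g_n}$ and $\lambda_{-n}=\overline{\lambda_n}$, let $u$ be the solution of \eqref{eq} with datum
\begin{equation}\label{data}
u_0=\sum_{n\in\D^d}\lambda_ng_ne^{in\cdot x},\qquad \|\lambda\|_{H^s}^2=\sum_n|n|^{2s}|\lambda_n|^2<\infty .
\end{equation}
For $k,l,n\in\D^d$ with $k+l=n$, put
$$
\Delta_n^{k,l}=\omega(k)+\omega(l)-\omega(n),\qquad F_n^{k,l}=\int_0^te^{i\Delta_n^{k,l}\tau}d\tau,\qquad \Lambda_n=|\lambda_n|^2 .
$$
The second order term found in \cite{dST} is
\begin{multline}\label{G}
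G_n(\lambda,t)=2\varphi(n)\sum_{k+l=n}|F_n^{k,l}|^2\big(\varphi(n)\Lambda_k\Lambda_l-\varphi(k)\Lambda_n\Lambda_l-\varphi(l)\Lambda_n\Lambda_k\big)\\
+\big(E(|g_n|^4)-2\big)\varphi(n)\Big(\varphi(n)|F_n^{n/2,n/2}|^2\Lambda_{n/2}^2-2\varphi(2n)|F_n^{2n,-n}|^2\Lambda_n^2\Big),
\end{multline}
where the term with $n/2$ is absent if $n/2\notin\Z^d$. We define the remainder by
$$
E\big(\overline{u_m(t)}u_n(t)\big)=\delta_n^m\big(|\lambda_n|^2+\e^2G_n(\lambda,t)\big)+\cR_{m,n}(\e;t),\qquad \cR_n=\cR_{n,n}.
$$

Up to weights in $m$ and $n$, the result of \cite{dST} is the following, for $|t|\le 1/(C\e)$. The remainder is $O(\e^3|t|\jt)$ for BBM with $s>3/8$ and for KP-II with $s>2$, and it is $O(\e^3|t|^3)$ for KP-I with $s>3$. For KP-II with $s>1$ and bounded, rotation invariant $g_n$, de Suzzoni \cite{dS1} improved this to $O(\e^4|t|\jt^{7/5})$ for $|t|\le c\e^{-5/3}$. These are the best bounds that we know of. Our main result is the following.

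\begin{theo}\label{main}
Let $s=0$ for KP-II and BBM, and $s=2$ for KP-I. The following estimates hold for $\e\in(0,1]$ and $m\ne n$.
\begin{enumerate}
\item[(i)] For KP-II and all $t\in\R$,
$$
\sum_n|\cR_n|\le C\min\big(\e^4\jt,\e\big),\qquad |\cR_{m,n}|\le C\e^3\jt .
$$
\item[(ii)] For BBM, any $T>0$ and $|t|\le T/\e$,
$$
\sum_n|\cR_n|\le C\e^4\jt^2,\qquad |\cR_{m,n}|\le C\e^3\jt .
$$
\item[(iii)] For KP-I and all $t\in\R$,
$$
\sum_n|\cR_n|\le C\e^4t^4,\qquad |\cR_{m,n}|\le C\max(|m|,|n|)\,\e^3|t|^3 .
$$
\end{enumerate}
The constant depends only on the law of $g_n$, on an upper bound for $\|\lambda\|_{H^s}$ and, in (ii), on $T$. If the law of $g_n$ is invariant under all rotations, then $\cR_{m,n}=0$ for $m\neq n$.
\end{theo}

Thus for KP-II the expansion of the second moments has an error $o(\e^2)$ for $t=o(\e^{-2})$, to be compared with $o(\e^{-1/2})$ in \cite{dST} and $o(\e^{-5/6})$ in \cite{dS1}. For BBM this holds for $t=o(\e^{-1})$ instead of $o(\e^{-1/2})$. Neither range can be enlarged.

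\begin{theo}\label{sharp}
Let $g_n$ be uniformly distributed on the unit circle. There are $c,C>0$ such that the following holds for $\e\le c$.
\begin{enumerate}
\item[(i)] For KP-II, there are two fixed, finitely supported sequences $\lambda$ such that for every $T\ge C$ one of them satisfies
$$
\sup_{0\le t\le T}|\cR_{(2,0)}(\e;t)|\ge c\min(\e^4T,\e).
$$
\item[(ii)] For BBM, let $\lambda_1=\lambda_2=1$ and $\lambda_n=0$ for $n\geq 3$. Then
$$
\cR_3(\e;t)=\tfrac{9}{16}\e^4t^2+O(\e^4\jt),\qquad |t|\le1/\e .
$$
\item[(iii)] For KP-I and $s<2$, the bound $\sum|\cR_n|\lesssim\e^4t^4$ does not hold uniformly over the finitely supported $\lambda$ in a ball of $H^s$. If $\omega$ is replaced by $n_1^3+3n_2^2/n_1$, which amounts to changing the period in $x_2$, then there are a finitely supported $\lambda$ and an $n$ such that $\cR_n\ge c\e^4t^4$ for $C\le t\le c/\e$.
\end{enumerate}
\end{theo}

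\begin{remark}
Neither KP-II nor BBM has three-wave resonances, and \cite{dST} obtains the same time dependence for both. Theorem~\ref{sharp} separates them. The growth for BBM is caused by the four-wave resonance $\omega(1)+\omega(3)=2\omega(2)$. For KP-II it is caused by nonlinear frequency shifts. At times of order $\e^{-3}$ these shifts destroy the cancellation of the first order term, and the second moments move by order $\e$, see \eqref{exB}. The same time scale appears in the work \cite{BG} on large deviations for KdV. For BBM, the effect of frequency shifts on the correlations between $u(t)$ and $u_0$ is studied in \cite{dS2}, on large tori with only trivial four-wave resonances.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{main}(iii) does not use the form of $\omega$, and Theorem~\ref{sharp}(iii) shows that it is optimal in that generality. We do not claim that it is optimal for large $t$ on the square torus. There, $n_1k_1l_1\Delta_n^{k,l}=(k_1l_2-k_2l_1)^2-3(n_1k_1l_1)^2$ never vanishes, so KP-I has small divisors but no exact three-wave resonance. We leave the sharp rate in this case open.
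\end{remark}

\begin{remark}
Theorem~\ref{main}(i) contains KdV with $L^2$ data. We do not treat $s<0$, where KP-II is locally well-posed for $s>-1/90$ \cite{HST}. For weights in $n$ see Remark~\ref{weights}.
\end{remark}

Let us describe the proof. For KP-II we construct, on a small ball of $L^2$, conserved quantities close to $|u_n|^2$, and coordinates in which the flow is close to a rotation for $t=o(\e^{-4})$. We use the Lax pair \cite{Dr} and the reduction of the periodic heat operator to a $2\times2$ matrix near the double points of its spectral curve. That curve, and the integration of KP-II for regular data, are the subject of \cite{Kr,FKT}. Our coordinates are modelled on the adapted Fourier coefficients of Hill's operator \cite{Po}. Conserved logarithmic determinants are used at low regularity in \cite{KVZ}, and for KdV exact Birkhoff coordinates exist \cite{KP}. Our main point is that the reduced matrices satisfy an evolution equation whose errors are controlled by the $L^2$ norm alone, uniformly in the frequency.

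For BBM we combine the energy method of \cite{dST} with the $L^4$ bounds provided by the randomness, and with a normal form as in \cite{Sh,Tz,dS1,dS2}. For KP-I we compare $u$ with a solution with truncated datum, in the spirit of \cite{BS}, and estimate the successive remainders in weaker and weaker norms.

Sections~\ref{s2} and~\ref{s3} contain the deterministic estimates and Section~\ref{s4} the probabilistic ones. Theorem~\ref{main} is proved in Section~\ref{s5} and Theorem~\ref{sharp} in Section~\ref{s6}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deterministic estimates for the KP-II equation}\label{s2}

In this section $\e=1$. We work in the complex space $\ell^2(\D^2)$, and extend its elements by zero to $\Z^2$. An element is \emph{real} if $u_{-n}=\overline{u_n}$. Translations act by $(\tau_hu)_n=e^{in\cdot h}u_n$. A map is \emph{covariant} if it commutes with them, and \emph{invariant} if it is unchanged by them. All our holomorphic maps are bounded on a ball around $0$, so their derivatives and Taylor terms obey Cauchy estimates. A bounded map into $\ell^1$ or $\ell^2$ is holomorphic if its components are.

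For KP-II we have
\begin{equation}\label{gap}
\Delta_n^{k,l}=-3n_1k_1l_1-\frac{(k_1l_2-k_2l_1)^2}{n_1k_1l_1},\qquad |\Delta_n^{k,l}|\ge3|n_1k_1l_1|\ge3 .
\end{equation}
For $n,k\in\D^2$ set
\begin{equation}\label{Z}
Z(f,g)_n=\sum_{k+l=n}\frac{\varphi(n)}{\Delta_n^{k,l}}f_kg_l,\qquad
\gamma_{nk}=\begin{cases}-4n_1(n_1-k_1)/\Delta_n^{k,n-k}& \text{if }k_1\ne n_1,\\ 2/(3n_1)&\text{if }k=n,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Note that $|\gamma_{nk}|\le4/3$ and $\gamma_{-n,-k}=-\gamma_{nk}$.

\begin{proposition}\label{nf}
On a ball around $0$ in $\ell^2(\D^2)$ there are a covariant holomorphic map $z$ into $\ell^2(\D^2)$ and an invariant holomorphic map $I$ into $\ell^1(\D^2)$ such that
\begin{equation}\label{zI}
z(u)=u+Z(u,u)+O(\|u\|^3),\qquad \sum_n|I_n-z_nz_{-n}|\le C\|u\|^4 .
\end{equation}
If $u$ is real, then $z(u)$ is real and $I_n=I_{-n}\in\R$. If $u(t)$ is a real solution of KP-II and $\eta=\|u(0)\|$ is small enough, then $I(u(t))$ is constant, and for all $t\in\R$
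\begin{equation}\label{rot}
\|z(u(t))-e^{it\Omega}z(u(0))\|\le C(\eta^4+\eta^5|t|),\qquad \Omega_n=\omega(n)+\sum_k\gamma_{nk}I_k .
\end{equation}
\end{proposition}

The rest of the section is devoted to the proof. We fix $n\in\D^2_+$ and write $l=n-k$. All constants and smallness conditions are independent of $n$ unless otherwise indicated.

\subsection{The reduced matrix}
Let $q=-u/3$, $\sigma=1/\sqrt3$ and
$$
\cL=\sigma\partial_{x_2}-\partial_{x_1}^2+q,\qquad
\cB=-4\partial_{x_1}^3+6q\partial_{x_1}+3(\partial_{x_1}q)+3\sigma(\partial_{x_1}^{-1}\partial_{x_2}q).
$$
The commutator $[\cB,\cL]$ is the multiplication by $-\partial_{x_1}^3q+6q\partial_{x_1}q-\partial_{x_1}^{-1}\partial_{x_2}^2q$. Hence KP-II reads $\partial_tq=[\cB,\cL]$.

For $\xi\in\C^2$ we write these operators as matrices in the basis $(e^{(\xi+ik)\cdot x})_{k\in\Z^2}$. Then
$$
\cL_{jk}=P_k\delta_j^k+q_{j-k},\qquad P_k=\sigma(\xi_2+ik_2)-\kappa_k^2,\qquad\kappa_k=\xi_1+ik_1 .
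$$
We use $p=(p_0,p_n)=(P_0,P_n)$ as coordinates instead of $\xi$. This means that
\begin{equation}\label{xi}
\xi_1=\frac{\sigma n_2}{2n_1}-\frac{in_1}2+\frac{i(p_n-p_0)}{2n_1},\qquad\sigma\xi_2=p_0+\xi_1^2,
\end{equation}
and it gives
$$
P_k=P_k^0+\frac{l_1p_0+k_1p_n}{n_1},\qquad P_k^0=-k_1l_1+i\sigma\Big(k_2-\frac{k_1n_2}{n_1}\Big).
$$
By inspection and by \eqref{gap},
\begin{equation}\label{P0}
P_l^0=\overline{P_k^0},\qquad\text{and}\qquad \Re\frac1{P_k^0}=\frac{3n_1}{\Delta_n^{k,l}}\quad\text{if }k_1l_1\ne0 .
\end{equation}
From now on $|p_0|,|p_n|\le1/4$.

\begin{lemma}\label{Pk}
For $k\notin\{0,n\}$ we have $|P_k|\ge\frac12|P_k^0|\ge\frac12\max(\sigma,|k_1l_1|)$. Moreover $\sum_{k\ne0,n}|P_k|^{-2}\le C$.
\end{lemma}
\begin{proof}
If $k_1l_1\ne0$, then $|P_k-P_k^0|\le(|k_1|+|l_1|)/4\le|k_1l_1|/2$. The sum of $|P_k^0|^{-2}$ over $k_2$ is at most $C/|k_1l_1|$, and the sum of this over $k_1$ is bounded by the Cauchy--Schwarz inequality. If $k_1=0$ or $l_1=0$, then $|P_k^0|$ equals $\sigma|k_2|$ or $\sigma|l_2|$ respectively, and $|P_k-P_k^0|\le1/4\le\sigma/2$.
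\end{proof}

Let $\Gamma$ be the diagonal matrix with entries $1/P_k$ for $k\notin\{0,n\}$ and $0$ for $k\in\{0,n\}$. It is bounded from $\ell^2$ to $\ell^1$, while the matrix $q=(q_{j-k})$ maps $\ell^1$ to $\ell^2$ with norm $\|q\|$. Below, $\alpha,\beta\in\{0,n\}$ and $e_k$ are the standard basis vectors. For small $\|q\|$ the columns and rows
$$
\psi^\beta=\sum_{j\ge0}(-\Gamma q)^je_\beta,\qquad \tilde\psi^\alpha=e_\alpha^{T}\sum_{j\ge0}(-q\Gamma)^j
$$
have $\ell^1$ norm at most $2$. Define the $2\times2$ matrix
$$
M_{\alpha\beta}(p)=p_\alpha\delta_\alpha^\beta+\sum_{j\ge0}\big(q(-\Gamma q)^j\big)_{\alpha\beta}.
$$
From $\psi^\beta=e_\beta-\Gamma q\psi^\beta$ and the analogous identity for $\tilde\psi^\alpha$ we get
\begin{equation}\label{red}
\psi^\beta_\alpha=\tilde\psi^\alpha_\beta=\delta_\alpha^\beta,\qquad
\cL\psi^\beta=\sum_\alpha M_{\alpha\beta}e_\alpha,\qquad\tilde\psi^\alpha\cL=\sum_\beta M_{\alpha\beta}e_\beta^T .
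\end{equation}
The Cauchy--Schwarz inequality in the $j$ intermediate indices and Lemma~\ref{Pk} give
\begin{equation}\label{maj}
|M_{\alpha\beta}-p_\alpha\delta_\alpha^\beta-q_{\alpha-\beta}|\le\mu_{\alpha-\beta},\qquad
\mu_k=\sum_{j\ge1}C^j\Big(\sum_{k^0+\dots+k^j=k}|q_{k^0}|^2\cdots|q_{k^j}|^2\Big)^{1/2}.
\end{equation}
The sequence $\mu$ does not depend on $n$, and $\|\mu\|_{\ell^2}\le\sum_{j\ge1}C^j\|q\|^{j+1}\le C\|q\|^2$.

The matrix $M$ has two symmetries. Translating $q$ by $h$ multiplies $M_{\alpha\beta}$ by $e^{i(\alpha-\beta)\cdot h}$. If $q$ is real, the change of indices $k\mapsto n-k$ and \eqref{P0} give
\begin{equation}\label{sym}
M_{n-\alpha,n-\beta}(p_0,p_n)=\overline{M_{\alpha\beta}(\overline{p_n},\overline{p_0})} .
\end{equation}

\subsection{Construction of $z$ and $I$}
By \eqref{maj}, the Cauchy estimates and the contraction principle, the system $M_{00}=M_{nn}=0$ has a unique solution $p^*$ with $|p_0^*|,|p_n^*|\le1/8$. It is holomorphic in $q$ and $|p^*|\le C\|q\|^2$. Set
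$$
z_n=-3M_{n0}(p^*),\qquad z_{-n}=-3M_{0n}(p^*).
$$
By \eqref{maj}, $\|z-u\|\le3\|\mu\|_{\ell^2}$. So $z$ is holomorphic, and it is covariant. If $q$ is real, \eqref{sym} and uniqueness give $p_n^*=\overline{p_0^*}$, and then $z_{-n}=\overline{z_n}$. The quadratic part of $z_n$ is $\frac13\sum u_ku_l/P_k^0$. Symmetrizing in $k,l$ and using \eqref{P0}, we find $Z(u,u)_n$. The same follows for $-n$ by reality.

Next, set
$$
I_n=I_{-n}=-\frac9{(2\pi i)^2}\oint_{|p_0|=1/8}\oint_{|p_n|=1/8}\log\frac{\det M}{p_0p_n}\,dp_n\,dp_0 .
$$
This is holomorphic and invariant, and it is real for real $q$ by \eqref{sym}. We have
$$
\frac{\det M}{p_0p_n}=\frac{M_{00}}{p_0}\cdot\frac{M_{nn}}{p_n}\cdot\Big(1-\frac{M_{0n}M_{n0}}{M_{00}M_{nn}}\Big),
$$
and the three factors are close to $1$. For $|p_0|=1/8$, the logarithm of the first one is holomorphic in the disc $|p_n|<1/4$, so its integral vanishes. The same argument applies to the second one. Let $\rho_n=|q_n|+|q_{-n}|+\mu_n+\mu_{-n}$. The logarithm of the third factor is $-M_{0n}M_{n0}/(p_0p_n)+O(\|q\|^2\rho_n^2)$. Therefore
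$$
I_n=9(M_{0n}M_{n0})(0)+O(\|q\|^2\rho_n^2)=z_nz_{-n}+O(\|q\|^2\rho_n^2).
$$
Since $\sum\rho_n^2\le C\|q\|^2$, this proves \eqref{zI}.

\subsection{Evolution of the reduced matrix}
By the continuity of the flow in $L^2$, it suffices to prove the remaining assertions for smooth solutions. These stay on the sphere $\|u\|=\eta$. Since $|P_k|\ge c_n|k|$ for $k\notin\{0,n\}$, iterating $\psi^\beta=e_\beta-\Gamma q\psi^\beta$ shows that $\psi^\beta$ decays rapidly. So does $\tilde\psi^\alpha$. This justifies the matrix products below.

\begin{lemma}\label{evol}
For fixed $p$ we have $\partial_tM=(D+X)M-M(D+X')$. Here $D=\operatorname{diag}(D_0,D_n)$, the matrices $X,X'$ are holomorphic in $(p,q)$, and
\begin{equation}\label{DX}
D_n-D_0=i\omega(n)-\frac{3i(p_n-p_0)^2}{n_1},\qquad |X|+|X'|\le C\|q\|(\|q\|+|p|).
\end{equation}
The function $X_{nn}-X'_{00}$ is invariant. At $p=0$ it equals $i\sum_k\gamma_{nk}u_ku_{-k}+O(\|u\|^3)$.
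\end{lemma}
\begin{proof}
For $j_1\ne k_1$ we have
$$
\sigma\frac{j_2-k_2}{j_1-k_1}=\kappa_j+\kappa_k+\frac{P_j-P_k}{i(j_1-k_1)} .
$$
As $q_{j-k}=0$ for $j_1=k_1$, it follows that
$$
\cB_{jk}=-4\kappa_k^3\delta_j^k+q_{j-k}\Big(6(\kappa_j+\kappa_k)+\frac{3(P_j-P_k)}{i(j_1-k_1)}\Big).
$$
We may replace $\cB$ by $\tilde\cB=\cB-6(\kappa_0+\kappa_n)\cL$ in the Lax equation. The rows and columns of $\tilde\cB$ with index $\alpha\in\{0,n\}$ are
$$
\tilde\cB_{\alpha k}=D_\alpha\delta_\alpha^k+q_{\alpha-k}h_k^\alpha,\qquad
\tilde\cB_{k\alpha}=D_\alpha\delta_\alpha^k+q_{k-\alpha}h_k^\alpha ,
$$
where $D_\alpha=-4\kappa_\alpha^3-6(\kappa_0+\kappa_n)p_\alpha$ and
$$
h_k^0=-6il_1-\frac{3i(P_k-p_0)}{k_1}\quad(k_1\ne0),\qquad
h_k^n=6ik_1+\frac{3i(P_k-p_n)}{l_1}\quad(l_1\ne0).
$$
We set $h_k^\alpha=0$ when $k_1=\alpha_1$. The formula for $D_n-D_0$ follows from \eqref{xi}.

Differentiating the series which defines $M$ gives
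$$
\partial_tM_{\alpha\beta}=\tilde\psi^\alpha(\partial_tq)\psi^\beta=\tilde\psi^\alpha\tilde\cB\cL\psi^\beta-\tilde\psi^\alpha\cL\tilde\cB\psi^\beta .
$$
By \eqref{red}, this is the announced equation with
$$
X_{\alpha\beta}=\sum_k\tilde\psi_k^\alpha h_k^\beta q_{k-\beta},\qquad X'_{\alpha\beta}=\sum_kq_{\alpha-k}h_k^\alpha\psi_k^\beta .
$$
For $k\notin\{0,n\}$, Lemma~\ref{Pk} gives $|h_k^\alpha|\le C|P_k|$, and $P_k\psi_k^\beta=-(q\psi^\beta)_k$ has $\ell^2$ norm at most $2\|q\|$. These indices contribute $O(\|q\|^2)$ to $X'$, and likewise to $X$. For $k\in\{0,n\}$ we have $|h_k^\alpha|\le3|p_n-p_0|$. This proves \eqref{DX}.

The invariance of the diagonal entries is clear. Only $k\notin\{0,n\}$ contribute to them. At $p=0$ and to first order in $q$, we have $\psi_k^0=-q_k/P_k^0$ and $\tilde\psi_k^n=-q_l/P_k^0$. We exchange $k$ and $l$ in $X_{nn}$ and use \eqref{P0}. The quadratic part of $X_{nn}-X'_{00}$ is then
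$$
-i\sum_{k\in\D^2\setminus\{n\}}q_kq_{-k}\Big(12\,l_1\Re\frac1{P_k^0}+\frac6{k_1}\Big).
$$
We conclude by \eqref{P0} and the identity $\sum_{k\in\D^2}q_kq_{-k}/k_1=0$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{nf}}
By Lemma~\ref{evol},
$$
\partial_t\log\frac{\det M}{p_0p_n}=\operatorname{tr}(X-X').
$$
The right hand side is holomorphic in the polydisc, so its integral vanishes and $I_n$ is conserved.

At $p=p^*$ the diagonal of $M$ vanishes, and its other two entries have modulus $|z_n|/3$. Lemma~\ref{evol} gives there
$$
\partial_tM_{n0}=(D_n-D_0+X_{nn}-X'_{00})M_{n0},\qquad |\partial_tM_{00}|+|\partial_tM_{nn}|\le C\eta^2|z_n| .
$$
The Jacobian matrix of $(M_{00},M_{nn})$ in $p$ is close to the identity, hence $|dp^*/dt|\le C\eta^2|z_n|$. Also $|\nabla_pM_{n0}|\le C\eta^2$ by \eqref{maj}. So the motion of $p^*$ contributes $O(\eta^4|z_n|)$ to $dz_n/dt$.

Consider $(D_n-D_0+X_{nn}-X'_{00})(p^*)-i\Omega_n$ as a function of $u$. It is holomorphic, invariant and bounded uniformly in $n$. By Lemma~\ref{evol} and \eqref{zI}, it vanishes to third order at $0$. Let $Q_n$ be its cubic Taylor term. Writing $z(t)=z(u(t))$ and using $z=u+O(\eta^2)$, we obtain
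\begin{equation}\label{ode}
\frac{dz_n}{dt}=\big(i\Omega_n+Q_n(z)+O(\eta^4)\big)z_n .
\end{equation}
In particular $\|z(t+\tau)-S(\tau)z(t)\|\le C\eta^3|\tau|$ for all $t$ and $\tau$.

It remains to average out $Q_n$. Let $\chi$ be a Schwartz function with integral $1$ whose Fourier transform is supported in $(-3,3)$. By invariance, $Q_n(w)$ contains only monomials $w_jw_kw_l$ with $j+k+l=0$. Hence \eqref{gap} gives $\int\chi(\tau)Q_n(S(\tau)w)d\tau=0$ for finitely supported $w$, and for all $w$ by continuity. Thus $f(t)=Q_n(z(t))$ satisfies
$$
|f(t)|\le C\eta^3,\qquad\Big|\int\chi(\tau)f(t+\tau)\,d\tau\Big|\le C\eta^5 .
$$
The integrals of $f$ and of $f(\cdot+\tau)$ over $[0,t]$ differ by at most $C\eta^3|\tau|$. It follows that $|\int_0^tf|\le C(\eta^3+\eta^5|t|)$. Integrating \eqref{ode}, we get
\begin{equation}\label{mode}
z_n(t)=z_n(0)\exp\big(it\Omega_n+O(\eta^3+\eta^4|t|)\big),
\end{equation}
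and the same holds for $-n$ by conjugation. This implies \eqref{rot} when $\eta^4|t|\le1$. Otherwise \eqref{rot} is trivial. Proposition~\ref{nf} is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deterministic estimates for the Picard expansion}\label{s3}

Let $\mathcal If(t)=\int_0^tS(t-\tau)f(\tau)d\tau$. The Picard iterates and the remainders of a solution $u$ of \eqref{eq} are
$$
u^{(0)}=S(t)u_0,\qquad u^{(j)}=-\sum_{i+i'=j-1}\mathcal IJ\big(u^{(i)}u^{(i')}\big),\qquad r^{(j)}=u-\sum_{i<j}\e^iu^{(i)} .
$$
For $j\ge1$ they satisfy
\begin{equation}\label{rec}
r^{(j)}=-\e\,\mathcal IJ\Big(r^{(j-1)}u+\sum_{i\le j-2}\e^iu^{(i)}r^{(j-1-i)}\Big)
\end{equation}
and
\begin{equation}\label{prod}
\overline{u_m}u_n=\sum_{i+i'<j}\e^{i+i'}\overline{u_m^{(i)}}u_n^{(i')}+\sum_{i<j}\e^i\overline{u_m^{(i)}}r_n^{(j-i)}+\overline{r_m^{(j)}}u_n .
\end{equation}

We begin with KP-I. The next lemma uses only that $\omega$ is real and odd, so it also applies to smooth solutions of KP-II.

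\begin{lemma}\label{kp1}
Let $\delta=\e|t|\in(0,1)$ and $\rho=\|u_0\|_{H^2}$. Let $v$ be the solution whose datum is the truncation of $u_0$ to $|n|\le\delta^{-2}$, and let $v^{(j)}$, $r^{(j)}$ be its iterates and remainders. For $0\le j\le4$ we have
$$
\e^j\|v^{(j)}(t)\|_{H^{2-j}}\le C\delta^j\rho^{j+1}.
$$
There is $c_0>0$ such that if $\rho\le c_0\delta^{-1/2}$, then also
$$
\|r^{(j)}(t)\|_{H^{2-j}}\le C\delta^j\rho^{j+1},\qquad\|u(t)-v(t)\|\le C\delta^4\rho .
$$
\end{lemma}
\begin{proof}
Assume that $\rho\le c_0\delta^{-1/2}$. Then $\e|t|\,\|v(0)\|_{H^{9/4}}\le\delta^{1/2}\rho\le c_0$. We use the classical energy inequality
$$
\Big|\frac d{dt}\|v\|_{H^{s}}\Big|\le C_s\e\|\nabla v\|_{L^\infty}\|v\|_{H^{s}},\qquad s\geq 2,
$$
which holds for the usual equivalent norm by the commutator estimate of \cite{KaP}. Since $\|\nabla v\|_{L^\infty}\le C\|v\|_{H^{9/4}}$, for small $c_0$ the solution $v$ is smooth on $[-|t|,|t|]$, with $\e\int\|\nabla v\|_{L^\infty}\le C$ and $\|v\|_{H^2}\le C\rho$ on this interval.

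The difference $f=u-v$ is continuous in $L^\infty$ and $\partial_{x_1}f$ is continuous in $L^2$. This justifies the identity $\frac d{dt}\int f^2=-2\e\int f^2\partial_{x_1}v$. Hence $\|f(t)\|\le C\|f(0)\|\le C\delta^4\rho$.

On $\T^2$, multiplication is continuous from $H^{2-i}\times H^{2-i'}$ to $H^{2-i-i'}$ for integers $i,i'\ge0$ with $i+i'\le3$. This follows from $H^2\subset L^\infty$, $H^1\subset L^4$ and duality. Since $J$ loses one derivative, the bounds on $v^{(j)}$ and $r^{(j)}$ follow by induction from the definition of $v^{(j)}$ and from \eqref{rec}. The former do not use the condition on $\rho$.
\end{proof}

For the rest of this section we consider BBM. We abbreviate $a=u^{(0)}$ and $b=u^{(1)}$, and we use on $H^1$ the equivalent norm $(\int f^2+f_x^2)^{1/2}$. The operator $J$ maps $L^1$ to $L^2$ and $L^2$ to $H^1$.

\begin{lemma}\label{bbmE}
Let $u_0\in L^2$ and assume that $a\in L^2_{loc}(\R;L^4)$. Then $b,r^{(1)},r^{(2)}\in C(\R;H^1)$ and
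\begin{align*}
\Big|\frac d{dt}\|r^{(1)}\|_{H^1}\Big|&\le C\e\|u_0\|\|r^{(1)}\|_{H^1}+C\e\|a\|_{L^4}^2,\\
\Big|\frac d{dt}\|r^{(2)}\|_{H^1}\Big|&\le C\e\|u_0\|\|r^{(2)}\|_{H^1}+C\e^2\|b\|_{L^4}\big(\|a\|_{L^4}+\|b\|_{L^4}+\|r^{(2)}\|_{H^1}\big).
\end{align*}
\end{lemma}
\begin{proof}
Clearly $b=-\mathcal IJ(a^2)\in C(\R;H^1)$. The functions $f=r^{(1)}$ and $f=r^{(2)}$ solve respectively
$$
(\partial_t+L)f=-\e J(a^2+2af+f^2),\qquad(\partial_t+L)f=-\e J\big(2\e ab+\e^2b^2+2(a+\e b)f+f^2\big).
$$
These are ordinary differential equations in $H^1$ with locally integrable coefficients. The operator $L$ is skew-adjoint, $\langle Jh,f\rangle_{H^1}=-\int hf_x$ and $\int f^2f_x=0$. Together with $H^1\subset L^\infty$, this gives the two inequalities for the $H^1$ solutions with zero datum, which are therefore global. They coincide with $r^{(1)}$ and $r^{(2)}$ by uniqueness in $C(\R;L^2)$.
\end{proof}

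Define $Z$ by \eqref{Z}. For BBM its symbol is
\begin{equation}\label{symb}
\frac{\varphi(n)}{\Delta_n^{k,l}}=-\frac{(1+k^2)(1+l^2)}{kl(3+k^2+kl+l^2)},
\end{equation}
which is bounded by $4$. Hence $|Z(f,g)_n|\le4\|f\|\|g\|$ and
\begin{equation}\label{Zb}
\|Z(f,g)\|\le C\|f\|\|g\|_{H^1},\qquad\|Z(f,J(gh))\|\le C\|f\|\|g\|_{L^4}\|h\|_{L^4}.
\end{equation}
Let $\cN(u)=-2Z(u,J(u^2))$. Since $u\in C^1(\R;L^2)$, direct differentiation gives, coefficient by coefficient,
$$
u+\e Z(u,u)=S(t)\big(u_0+\e Z(u_0,u_0)\big)+\e^2\mathcal I\cN(u).
$$
For fixed $u_0$ and $t$, the solution is analytic in $\e$ near $0$ with values in $L^2$, and its Taylor coefficients are the $u^{(j)}$. Comparing powers of $\e$ yields
\begin{equation}\label{iter}
\begin{gathered}
b=S(t)Z(u_0,u_0)-Z(a,a),\qquad u^{(2)}=-2Z(a,b)+\mathcal I\cN(a),\\
u^{(3)}=-Z(b,b)-2Z(a,u^{(2)})+\mathcal I\big(\cN'(a)b\big).
\end{gathered}
\end{equation}
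Subtracting these terms, we get for every $\e$
\begin{equation}\label{r4}
r^{(4)}=-2\e Z(a,r^{(3)})-\e Z(2\e b+r^{(2)},r^{(2)})+\e^2\mathcal I\big(\cN(u)-\cN(a)-\e\cN'(a)b\big).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Probabilistic properties}\label{s4}

From now on $u_0$ is given by \eqref{data}. The subgaussian assumption gives $E(e^{c|g_n|^2})<\infty$ for some $c>0$. Since $\|u_0\|_{H^s}^2/\|\lambda\|_{H^s}^2$ is a convex combination of the $|g_n|^2$, Jensen's inequality yields
\begin{equation}\label{exp}
E\big(\exp(c\|u_0\|_{H^s}^2/\|\lambda\|_{H^s}^2)\big)\le C .
\end{equation}
Let $\mathcal F$ be the $\sigma$-algebra generated by the moduli $|g_n|$.

\begin{lemma}\label{cancel}
Let $Q$ be a continuous homogeneous polynomial of degree $j$ on $H^s$ such that $Q(\tau_hv)=e^{ik\cdot h}Q(v)$ for all $h$. Its coefficients may be random, provided that they are $\mathcal F$-measurable and that its norm is bounded. Then $E(Q(u_0))=0$ if $k=0$ and $j\in\{3,5\}$, and also if $k\ne0$ and $j\le4$.
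\end{lemma}
\begin{proof}
By truncation and dominated convergence, it suffices to consider a monomial $g_{k^1}\cdots g_{k^j}$ with $k^1+\dots+k^j=k$, multiplied by a bounded $\mathcal F$-measurable factor. For $n\in\D^d_+$, let $\nu_n$ be the number of indices equal to $n$ minus the number of indices equal to $-n$. Replacing $g_n$ by $e^{i\theta_0}g_n$ preserves the law and multiplies the expression by $e^{i\nu_n\theta_0}$. This is not $1$ when $1\le|\nu_n|\le4$. So the expectation vanishes unless all $\nu_n$ are zero, or $j=5$ and all the indices are equal. In the first case $j$ is even and $k=0$. In the second case $j=5$ and $k\neq0$.
\end{proof}

The next lemma is the second order computation of \cite{dST}.

\begin{lemma}\label{order2}
If $\lambda$ is finitely supported, then $E\big(|u_n^{(1)}|^2+2\Re(\overline{u_n^{(0)}}u_n^{(2)})\big)=G_n(\lambda,t)$.
\end{lemma}
\begin{proof}
By the previous proof, only products of four variables with pairwise opposite indices contribute. Put $\varkappa=E(|g_n|^4)-2$. Using $F_k^{n,-l}=\overline{F_n^{k,l}}$ and $2\Re(\overline F\partial_tF)=\partial_t|F|^2$, we find
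\begin{align*}
E\big(|u_n^{(1)}|^2\big)&=\varphi(n)^2\sum_{k+l=n}(2+\varkappa\delta_k^l)|F_n^{k,l}|^2\Lambda_k\Lambda_l,\\
2\Re E\big(\overline{u_n^{(0)}}u_n^{(2)}\big)&=-2\varphi(n)\sum_{k+l=n}(2+\varkappa\delta_l^{-n})\varphi(k)|F_n^{k,l}|^2\Lambda_n\Lambda_l .
\end{align*}
The sum of these two expressions is \eqref{G}.
\end{proof}

For BBM we write $f=O_X(A)$ if $\sup_{|\tau|\le|t|}E(\|f(\tau)\|_X^p)^{1/p}\le C_pA$ for every $p<\infty$.

\begin{proposition}\label{bbmP}
For BBM with $s=0$ and $|t|\le T/\e$, we have
$$
u^{(j)}=O_{L^2}\big(\jt^{\lfloor j/2\rfloor}\big)\quad(j\le3),\qquad r^{(j)}=O_{L^2}\big(\e^j\jt^{\lfloor j/2\rfloor}\big)\quad(j\le4).
$$
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{L4}
a=O_{L^4}(1),\qquad b=O_{L^4}(1).
\end{equation}
By Fatou's lemma we may assume that $\lambda$ is finitely supported. For $p\ge2$, the Burkholder and Minkowski inequalities give $\|\sum d_k\|_{L^p}^2\le C_p\sum\|d_k\|_{L^p}^2$ for martingale differences $d_k$. Therefore $\sum\beta_k\lambda_kg_k$ has $L^p$ norm at most $C_p\|\lambda\|$ whenever the constants $\beta_k$ satisfy $|\beta_k|\le1$. This bounds $a(\tau,x)$.

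By \eqref{symb} and \eqref{iter}, $b(\tau,x)=\sum\beta_{kl}\lambda_k\lambda_lg_kg_l$ with $|\beta_{kl}|\le8$. The terms with $|k|=|l|$ contribute at most $C\|u_0\|^2$. The other terms, grouped according to $\max(|k|,|l|)=K$, are martingale differences. By independence and the linear estimate, their $L^p$ norms are at most $C_p|\lambda_K|\|\lambda\|$. So all moments of $a(\tau,x)$ and $b(\tau,x)$ are bounded uniformly in $(\tau,x)$, and \eqref{L4} follows.

In particular Lemma~\ref{bbmE} applies almost surely, and $b$ and $u^{(2)}=-2\mathcal IJ(ab)$ are $O_{H^1}(\jt)$. By \eqref{exp}, the Gronwall factor $e^{CT\|u_0\|}$ has moments of all orders. The first inequality of Lemma~\ref{bbmE} gives $r^{(1)}=O_{H^1}(1)$, hence $r^{(2)}=r^{(1)}-\e b=O_{H^1}(1)$. We insert this bound in the last term of the second inequality and obtain
$$
r^{(2)}=O_{H^1}(\e^2\jt),\qquad r^{(1)}=\e b+r^{(2)}=O_{L^4}(\e).
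$$
Consequently
$$
r^{(3)}=-\e\,\mathcal IJ\big(2ar^{(2)}+(r^{(1)})^2\big)=O_{H^1}(\e^3\jt^2).
$$
Now \eqref{Zb} and \eqref{iter} give $u^{(3)}=O_{L^2}(\jt)$. Since $u=a+\e b+O_{L^4}(\e^2\jt)$, \eqref{Zb} also gives
$$
\cN(u)-\cN(a)-\e\cN'(a)b=O_{L^2}(\e^2\jt).
$$
Thus $r^{(4)}=O_{L^2}(\e^4\jt^2)$ by \eqref{r4}. Finally $r^{(3)}=\e^3u^{(3)}+r^{(4)}=O_{L^2}(\e^3\jt)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Expansion of the covariances}\label{s5}

We now prove Theorem~\ref{main}. If the law of $g_n$ is invariant under all rotations, then the law of $u_0$ is translation invariant, and so is the law of $u(t)$. This gives the last assertion of the theorem.

\subsection{The BBM equation}
We apply \eqref{prod} with $m=n$ and $j=4$. For fixed $t$ the iterates are continuous covariant polynomials on $L^2$, and $G_n$ is continuous in $\lambda\in\ell^2$. By Lemmas~\ref{cancel} and~\ref{order2}, the first sum in \eqref{prod} has expectation $|\lambda_n|^2+\e^2G_n$. By Proposition~\ref{bbmP} and the Cauchy--Schwarz inequality, the expectations of the other terms are $O(\e^4\jt^2)$ in $\ell^1_n$.

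For $m\ne n$ we take $j=3$. The first sum has expectation zero by Lemma~\ref{cancel}, and the other terms contribute $O(\e^3\jt)$. This proves (ii).

\subsection{The KP-I equation}
Let $\delta=\e|t|$. For $N\geq 0$, let $\lambda^N$ be the truncation of $\lambda$ to $|n|\le N$. Since $|F_n^{k,l}|\le|t|$,
\begin{equation}\label{Gtr}
\e^2\sum_n|G_n(\lambda,t)-G_n(\lambda^N,t)|\le C\delta^2\sum_{\max(|k|,|l|)>N}(|k|+|l|)^2\Lambda_k\Lambda_l\le\frac{C\delta^2}{1+N^2}.
\end{equation}
If $\delta\ge1$, then (iii) follows from the conservation of $\|u\|$ and from \eqref{Gtr} with $N=0$.

Let $0<\delta<1$, $N=\delta^{-2}$ and $\cA=\{\|u_0\|_{H^2}\le c_0\delta^{-1/2}\}$. On $\cA$ we apply Lemma~\ref{kp1}, and \eqref{prod} for $v$ with $j=4$. We pair $v^{(i)}\in H^{2-i}$ with $r^{(4-i)}\in H^{i-2}$ and get
$$
\sum_n\Big||u_n|^2-\sum_{i+i'\le3}\e^{i+i'}\overline{v_n^{(i)}}v_n^{(i')}\Big|\le C\delta^4(1+\|u_0\|_{H^2})^6 .
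$$
Outside $\cA$ the left hand side is at most $C(1+\|u_0\|_{H^2})^5$, and $P(\cA^c)\le Ce^{-c/\delta}$ by \eqref{exp}. So its expectation is $O(\delta^4)$. By Lemmas~\ref{cancel} and~\ref{order2}, the inner sum has expectation $|\lambda_n^N|^2+\e^2G_n(\lambda^N,t)$. By \eqref{Gtr} and $\sum_{|n|>N}\Lambda_n\le CN^{-4}$, replacing $\lambda^N$ by $\lambda$ costs $O(\delta^4)$ in $\ell^1$.

For $m\ne n$ we argue in the same way with $j=3$. The factor $\max(|m|,|n|)$ comes from $|r^{(3)}_n|\le|n|\,\|r^{(3)}\|_{H^{-1}}$. This proves (iii).

\subsection{The KP-II equation}
Let $z$ and $I$ be as in Proposition~\ref{nf}. The map $z$ has a covariant holomorphic local inverse $Y(w)=w-Z(w,w)+O(\|w\|^3)$. The formula
$$
K_n(w)=Y_n(w)Y_{-n}(w)-I_n(Y(w))
$$
defines an invariant holomorphic map into $\ell^1$. By \eqref{zI},
\begin{equation}\label{K3}
K_n(w)=-w_{-n}Z(w,w)_n-w_nZ(w,w)_{-n}+O_{\ell^1}(\|w\|^4).
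\end{equation}
The function $\e u$ solves KP-II with $\e=1$. Let $\eta=\e\|u_0\|$, and let $\cA=\{\eta\le\eta_0\}\in\mathcal F$ with $\eta_0$ a small constant. On $\cA$ put $z(t)=z(\e u(t))$. The conservation of $I$ gives
\begin{equation}\label{exact}
\e^2\big(|u_n(t)|^2-|u_n(0)|^2\big)=K_n(z(t))-K_n(z(0)).
\end{equation}
Hence
$$
\sum_n\big||u_n(t)|^2-|u_n(0)|^2\big|\le C\e\|u_0\|^3 .
$$
This also holds outside $\cA$, by the conservation of $\|u\|$. By \eqref{gap} we have $\sum_n|G_n|\le C\|\lambda\|^4$, and $G_n$ is continuous in $\lambda\in\ell^2$. We conclude that $\sum|\cR_n|\le C\e$.

To prove the other bound, let
$$
\Theta_n=\omega(n)+\e^2\sum_k\gamma_{nk}|\lambda_kg_k|^2 .
$$
These frequencies are $\mathcal F$-measurable, and $|\Omega_n-\Theta_n|\le C\eta^3$ on $\cA$ by \eqref{zI}. Thus \eqref{rot} yields
\begin{equation}\label{rot2}
\|z(t)-e^{it\Theta}z(0)\|\le C\eta^4\jt .
\end{equation}
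For a sequence $\theta=(\theta_n)$ of real numbers consider the invariant map
$$
H^\theta(v)=K(e^{i\theta}z(v))-K(z(v)).
$$
It is holomorphic and bounded on a fixed ball, uniformly in $\theta$, and $\|H^\theta-H^{\theta'}\|_{\ell^1}\le C\|\theta-\theta'\|_{\ell^\infty}$ on that ball. By the Cauchy estimates, its Taylor terms $H^{\theta,j}$ of degree $j$ satisfy
$$
\Big\|H^\theta(v)-\sum_{j=3}^5H^{\theta,j}(v)\Big\|_{\ell^1}\le C\|v\|^6,\qquad
\|H^{\theta,4}(v)-H^{\theta',4}(v)\|_{\ell^1}\le C\|\theta-\theta'\|_{\ell^\infty}\|v\|^4 .
$$
We take $\theta=t\Theta$ and $\theta'=t\omega$, so that $\|\theta-\theta'\|_{\ell^\infty}\le C\eta^2|t|$. The map $K$ is $C\eta^2$-Lipschitz on the ball of radius $2\eta$. Therefore \eqref{exact} and \eqref{rot2} give, on $\cA$,
$$
|u_n(t)|^2-|u_n(0)|^2=\e H_n^{t\Theta,3}(u_0)+\e^2H_n^{t\omega,4}(u_0)+\e^3H_n^{t\Theta,5}(u_0)+O_{\ell^1}\big(\e^4\jt\|u_0\|^6\big).
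$$
By Lemma~\ref{cancel}, the terms of degree $3$ and $5$ have integral zero over $\cA$. Outside $\cA$, the $\ell^1$ norms of the left hand side and of the term of degree $4$ are at most $C(\|u_0\|^2+\e^2\|u_0\|^4)\le C\e^4\|u_0\|^6$. It follows that
\begin{equation}\label{almost}
E(|u_n(t)|^2)=|\lambda_n|^2+\e^2E\big(H_n^{t\omega,4}(u_0)\big)+O_{\ell^1}(\e^4\jt).
\end{equation}
If $\lambda$ is finitely supported, the proof of (iii) applies to KP-II. Comparing it with \eqref{almost} as $\e\to0$ shows that $E(H_n^{t\omega,4}(u_0))=G_n(\lambda,t)$. Both sides are continuous in $\lambda\in\ell^2$, so this holds for all $\lambda$. We have proved that $\sum|\cR_n|\le C\e^4\jt$.

Finally let $m\ne n$. By \eqref{rot2}, on $\cA$,
$$
\e^2\overline{u_m(t)}u_n(t)=(Y_{-m}Y_n)\big(e^{it\Theta}z(\e u_0)\big)+O(\eta^5\jt).
$$
We expand $v\mapsto(Y_{-m}Y_n)(e^{i\theta}z(v))$ up to degree $4$, with an error $O(\|v\|^5)$ uniform in $\theta$. Translation by $h$ multiplies each term by $e^{i(n-m)\cdot h}$. So for $\theta=t\Theta$ and $v=\e u_0$ these terms have integral zero over $\cA$, by Lemma~\ref{cancel}. Outside $\cA$ we have $|u_mu_n|\le C\e^3\|u_0\|^5$. Hence $|\cR_{m,n}|\le C\e^3\jt$, and Theorem~\ref{main} is proved. \qed

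\begin{remark}\label{weights}
Suppose, as in \cite{dS1}, that the $g_n$ are bounded, that $\lambda\in H^s$ and that $\e$ is small. Then for any $s\geq0$ the same proof gives $\sum|n|^{2s}|\cR_n|\le C\min(\e^4\jt,\e)$ for KP-II. Indeed, the majorant in \eqref{maj} satisfies $\|\,|k|^s\mu_k\|_{\ell^2}\le C_s\|q\|\|q\|_{H^s}$. So $z$ and $I$ are holomorphic in the weighted spaces, and the conserved quantity $\sum|n|^{2s}I_n$ keeps $\|\e u(t)\|_{H^s}$ small for all times. The estimate \eqref{mode} holds mode by mode, and $\cA$ has probability one.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{sharp}}\label{s6}

Here $|g_n|=1$, and the $\lambda_n$ with $n\in\D^d_+$ which are not specified are zero.

\subsection{The KP-II equation}
We take data independent of $x_2$ and write $j$ for $(j,0)$. By covariance, $z=z(\e u_0)$ is supported on such frequencies. We have $\gamma_{jk}=4/(3k)$ for $k\ne j$, and $I$ is even. Hence $\Omega_j=j^3-\frac2{3j}|z_j|^2+O(\e^4)$ and
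\begin{equation}\label{nu}
\nu:=\Omega_2-2\Omega_1=6+\tfrac43|z_1|^2-\tfrac13|z_2|^2+O(\e^4).
\end{equation}
If $f$ is supported on $\{\pm1,\pm2\}$, then $Z(f,f)_1=\frac13f_2f_{-1}$ and $Z(f,f)_2=-\frac13f_1^2$. Put $w=e^{it\Omega}z$.

First let $\lambda_1=1$ and $0\le t\le\e^{-2}$. A covariant cubic map sends sequences supported on $\{\pm1\}$ to sequences supported on odd frequencies. Hence
$$
z_1=\e g_1+O(\e^3),\qquad z_2=-\tfrac13\e^2g_1^2+O(\e^4),
$$
and the modes $|j|\geq 3$ are $O(\e^3)$ in $\ell^2$. For the same reason $Y_2(w)=w_2+\frac13w_1^2+O(\e^4)$. By \eqref{rot},
$$
u_2(t)=\tfrac13\e g_1^2\big(e^{2it\Omega_1}-e^{it\Omega_2}\big)+O(\e^3+\e^4t).
$$
Here $\nu=6+\frac43\e^2+O(\e^4)$ and $G_2=\frac29(1-\cos6t)$. Therefore
\begin{equation}\label{exA}
\cR_2=\tfrac49\e^2\sin\big(\tfrac23\e^2t\big)\sin\big((6+\tfrac23\e^2)t\big)+O(\e^4+\e^5t).
\end{equation}

Now let $\lambda_1=\lambda_2=1$ and $0\le t\le\e^{-3}$. Write $\overline{g_2}g_1^2=e^{i\phi}$, so that $\phi$ is uniformly distributed. By \eqref{zI},
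$$
|z_1|^2=\e^2+\tfrac23\e^3\cos\phi+O(\e^4),\qquad|z_2|^2=\e^2-\tfrac23\e^3\cos\phi+O(\e^4).
$$
So \eqref{nu} becomes $\nu=6+\e^2+\frac{10}9\e^3\cos\phi+O(\e^4)$. The modes $|j|\geq3$ are $O(\e^2)$ in $\ell^2$, and \eqref{K3} gives $K_2(w)=\frac23\Re(\overline{w_2}w_1^2)+O(\e^4)$. By \eqref{exact} and \eqref{rot},
$$
|u_2(t)|^2-1=\tfrac23\e\big(\cos(\phi-\nu t)-\cos\phi\big)+O(\e^2).
$$
We average over $\phi$ and use that $G_2$ is bounded. This gives
\begin{equation}\label{exB}
\cR_2=-\tfrac23\e\,\mathsf J_1\big(\tfrac{10}9\e^3t\big)\sin\big((6+\e^2)t\big)+O(\e^2),
\end{equation}
where $\mathsf J_1(x)=\frac1{2\pi}\int_0^{2\pi}\cos\phi\,\sin(x\cos\phi)\,d\phi$ is the Bessel function. It satisfies $\mathsf J_1(x)\ge x/\pi$ on $[0,\pi/2]$.

In each of \eqref{exA} and \eqref{exB}, the last sine has modulus one at some point of $[T-1,T]$. So, for a large constant $C$, \eqref{exA} proves (i) when $C\le T\le\e^{-2}$, and \eqref{exB} proves it when $C\e^{-2}\le T\le\e^{-3}$. The remaining values of $T$ follow because the supremum is nondecreasing in $T$.

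\subsection{The BBM equation}
Here $a_3=0$, so $G_3=E(|b_3|^2)$. By Proposition~\ref{bbmP} and Lemma~\ref{cancel},
$$
\cR_3=\e^4E\big(|u_3^{(2)}|^2\big)+O(\e^4\jt).
$$
We compute $u_3^{(2)}$ from \eqref{iter}. The term $Z(a,b)_3$ is bounded. The only monomials in $\cN(a)_3$ are $a_1^3$ and $a_2^2a_{-1}$. The first one gives a bounded contribution, since $3\omega(1)\ne\omega(3)$. The second one is resonant, since $2\omega(2)-\omega(1)=\omega(3)=-3/10$. By \eqref{symb}, its coefficient is
$$
-2i\Big(\frac{\varphi(3)\varphi(4)}{\Delta_3^{-1,4}}+2\,\frac{\varphi(3)\varphi(1)}{\Delta_3^{2,1}}\Big)=-2i\Big(\frac18-\frac12\Big)=\frac{3i}4 .
$$
Thus $|u_3^{(2)}|=\frac34|t|+O(1)$, which proves (ii).

\subsection{The KP-I equation}
Suppose that $\lambda$ is finitely supported and that $u_n^{(0)}=u_n^{(1)}=0$. Then $G_n=0$. For small $\delta=\e|t|$ we have $v=u$ in Lemma~\ref{kp1}, and so
\begin{equation}\label{low}
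\cR_n=E\big(|\e^2u_n^{(2)}+O(\delta^3)|^2\big),
\end{equation}
with a constant depending on $\lambda$ and $n$.

Take $\lambda_{(1,0)}=1$, $\lambda_{(N,0)}=N^{-s}$ and $n=(N+2,0)$, with $N\ge5$. As $t\to0$ we have $u^{(2)}=\frac23t^2\partial_{x_1}^2(u_0^3)+O(t^3)$. Hence
$$
\lim_{t\to0}\lim_{\e\to0}\frac{\cR_n}{\e^4t^4}=4(N+2)^4N^{-2s}.
$$
This is unbounded in $N$ if $s<2$, while $\|\lambda\|_{H^s}$ does not depend on $N$. Multiplying $\lambda$ by a fixed constant gives the first assertion of (iii) for any ball centered at $0$.

Finally let $\omega(n)=n_1^3+3n_2^2/n_1$, $\lambda_{(1,1)}=\lambda_{(1,3)}=\lambda_{(1,5)}=1$ and $n=(3,9)$. The values of $\omega$ at $(1,1)$, $(1,3)$, $(1,5)$ are $4$, $28$, $76$. At $(2,4)$, $(2,6)$, $(2,8)$, $(3,9)$ they are $32$, $62$, $104$, $108$. So the two chains of interactions through $(2,4)$ and $(2,8)$ are exactly resonant. Each of them contributes $-12t^2e^{108it}g_{(1,1)}g_{(1,3)}g_{(1,5)}$ to $u_n^{(2)}$. The interactions through $(2,6)$ contribute $O(t)$. Thus $|u_n^{(2)}|=24t^2+O(t)$, and \eqref{low} gives the second assertion of (iii). Theorem~\ref{sharp} is proved. \qed

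\end{document}
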